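\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DW}{\mathsf{D}^{\mathsf{W}}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bD}{\mathbf{\Delta}^0}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Borel isomorphisms and Wadge-like reducibilities]{An elementary approach to Borel isomorphisms and Wadge-like reducibilities on quasi-Polish spaces}
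\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros, Schlicht and Selivanov proved that an uncountable quasi-Polish space of dimension $\neq\infty$ is $\bD_3$-piecewise homeomorphic to the Baire space, whereas a Polish space of dimension $\infty$ is not isomorphic to it at any finite level of the Borel hierarchy. We give a short proof of this theorem. It uses neither the Solecki dichotomy, nor determinacy, nor effective descriptive set theory or Turing degrees. We also obtain their bounds for Wadge-like hierarchies, and the optimality of the bound $3$ for Euclidean spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For subsets $A,B$ of a space $X$, one says that $A$ is \emph{Wadge reducible} to $B$ when it is the preimage of $B$ under a continuous self-map of $X$. This preorder semi-well-orders the Borel subsets of the Baire space $\N$ \cite{Wa}: there is no infinite descending chain, and for any $A,B$ either $A$ reduces to $B$ or the complement of $B$ reduces to $A$. P.~Hertling \cite{He} found that both properties fail on the real line.

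L.~Motto Ros, P.~Schlicht and V.~Selivanov \cite{MSS} investigated how far the class of reductions must be enlarged to restore them. Let $\D_\beta$ consist of the functions under which $\bS_\beta$ sets have $\bS_\beta$ preimages. Let $\alpha_X\geq1$ be least such that $\D_\beta$-reducibility semi-well-orders the Borel subsets of $X$ whenever $\alpha_X\le\beta<\omega_1$. They obtained the following bounds for quasi-Polish $X$:
\begin{enumerate}[(a)]
\item $\alpha_X\le\omega$ in all cases;
\item $\alpha_X\le3$ if $\dim(X)\ne\infty$;
\item $\alpha_X=3$ if $X=\RR^n$ and $1\le n<\omega$.
\end{enumerate}
Their main theorem \cite[Theorem 4.21]{MSS} has two halves. The positive half, which gives (b), provides a $\D_3$-isomorphism between $\N$ and any uncountable quasi-Polish space of dimension $\ne\infty$. The negative half says that for a Polish space of dimension $\infty$ there is no $\D_n$-isomorphism with $n$ finite.

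The negative half is the deep one. It rests on the fact that a $\D_n$-function is a countable union of continuous functions. The following methods have been used for this fact and its relatives.
\begin{enumerate}[(1)]
\item The proof in \cite{MSS} quotes the dichotomy of S.~Solecki \cite{So}: a Baire class $1$ function which is not such a union contains a topological copy of the Pawlikowski function $P\colon(\omega+1)^\omega\to\N$. It also quotes an extension to finite Baire classes \cite{MR13} and a computation of the complexity of $P$.
\item M.~Sabok \cite{Sa}, and J.~Pawlikowski and M.~Sabok \cite{PS}, treated the dichotomy directly for Borel functions, and G.~Debs \cite{De} gave an effective version. This route again passes through an embedding of $P$.
\item V.~Gregoriades, T.~Kihara and K.~M.~Ng \cite{GKN}, building on \cite{Ki}, avoid $P$. They use Louveau's separation theorem and a version of the Shore--Slaman join theorem for continuous degrees.
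\item P.~Lutz \cite{Lu} derived a weak dichotomy from Borel determinacy and the Posner--Robinson theorem. There the decoding map may consult the input as well as the value of the function, so it does not directly produce a set with a complicated preimage. A.~Marks and A.~Montalb\'an \cite{MM} announced a dichotomy for all Baire classes, based on a game metatheorem for priority arguments.
\end{enumerate}

In this paper we observe that no copy of $P$ is needed. It is enough to build a tree of sets in which each new set is placed near \emph{one} earlier set, and this takes only the pigeonhole principle. The resulting parametrization need not be continuous on $(\omega+1)^\omega$. Continuous reductions are obtained afterwards, by walking through the tree and correcting each coordinate finitely often.

After fixing notation in Section~\ref{secprel}, we carry this out in Section~\ref{secdec}; Remark~\ref{remcompare} says what is borrowed and what is eliminated. Section~\ref{seciso} contains the proof of all four parts of the main theorem (Theorem~\ref{main}). In Section~\ref{secdeg} we prove (a)--(c). There we also reprove the embedding of $(\mathscr P(\omega),\subseteq^*)$ into the $\D_2$-degrees of the plane, with an explicit map in place of the long back-and-forth construction of \cite{MSS}. No result of \cite{MSS} is used.

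\section{Notation and preliminaries}\label{secprel}

\subsection{Notation}
The background theory is $\mathsf{ZF}+\mathsf{DC}$. We write $\N=\omega^\omega$ and $\C=2^\omega$. The set of finite sequences of natural numbers is $\omega^*$. Length is denoted by $|s|$, concatenation by juxtaposition, and the initial segment relation by $\sqsubseteq$. Indices of Borel classes are always nonzero countable ordinals.

\subsection{Spaces and pointclasses}
In an arbitrary space, $\bS_2$ consists of the countable unions of differences of open sets, and the higher classes are generated as usual. For metrizable spaces this is the usual hierarchy. The $\bS_\alpha$ subsets of a subspace are the traces of the $\bS_\alpha$ sets. Hence a $\bP_2$ subset of a $\bP_2$ subspace is $\bP_2$.

A \emph{quasi-Polish} space is a countably based, completely quasi-metrizable $T_0$ space. The space $P\omega$ is the power set of $\omega$ with the topology generated by the sets $\{x\mid n\in x\}$. The space $\mathsf C_\infty$ is $\omega$ with its initial segments as open sets, and $\mathsf{UC}_\infty=\mathsf C_\infty\times\N$.

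Dimension means small transfinite inductive dimension. Thus $\dim(\emptyset)=-1$, and $\dim(X)\le\alpha$ if $X$ has a base of open sets whose boundaries have dimension $<\alpha$. If no ordinal works, then $\dim(X)=\infty$. The boundary of $V\cap Y$ in a subspace $Y$ is contained in $\partial V$, so by induction passing to a subspace does not raise the dimension.

\subsection{Reducibilities and isomorphisms}
A function is \emph{decomposable} if its domain has a countable partition into arbitrary sets on each of which it is continuous. It belongs to $\DW_\alpha$ if these sets can be taken $\bS_\alpha$. It belongs to $\mathcal B_\omega$ if it is $\bS_m$-measurable for some finite $m$, in which case preimages of $\bS_k$ sets are $\bS_{m+k}$ for all finite $k$. The classes $\DW_\alpha$, $\D_\alpha$ and $\mathcal B_\omega$ are closed under composition and under restriction to subspaces. The first two increase with $\alpha$, and we have $\DW_\alpha\subseteq\D_\alpha$ and $\mathcal B_\omega\subseteq\D_\omega$.

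Let $\F$ be a class of functions which contains the identities and is closed under composition. For $A,B\subseteq X$, write $A\le_\F B$ if $A=g^{-1}(B)$ for some $g\colon X\to X$ in $\F$. This preorder is the \emph{$\F$-hierarchy} on $X$. An \emph{$\F$-isomorphism} is a bijection lying in $\F$ together with its inverse. The existence of a $\D_\alpha$-isomorphism is denoted by $\simeq_\alpha$, and that of a $\DW_\alpha$-isomorphism by $\simeq^{\mathsf W}_\alpha$.

\subsection{Quoted results}
Apart from basic topology, the proof of the main theorem uses the following facts.
\begin{enumerate}
\item[(F1)] \cite{dB} A subspace of a quasi-Polish space is quasi-Polish exactly when it is $\bP_2$. The metrizable quasi-Polish spaces are the Polish spaces. Up to homeomorphism, the quasi-Polish spaces are the $\bP_2$ subspaces of $P\omega$.
\item[(F2)] \cite[13.1, 13.11]{Ke} A Borel function from a Borel subset $X$ of a Polish space to a separable metrizable space is continuous for some finer Polish topology on $X$.
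\item[(F3)] \cite[6.4, 7.7]{Ke} A Polish space is the disjoint union of a perfect closed set and a countable set. A nonempty zero-dimensional Polish space whose compact subsets have empty interior is homeomorphic to $\N$.
\item[(F4)] \cite[22.4]{Ke} $\bS_\alpha(\C)\neq\bS_{\alpha+1}(\C)$ for all $\alpha$.
\item[(F5)] \cite[p.~51]{HW} $\dim([0,1]^\omega)=\infty$.
\end{enumerate}

\section{Decomposability at the finite levels}\label{secdec}

Let $X$ be a Borel subspace of a Polish space and let $Y$ be separable and metrizable. Up to Proposition~\ref{propreduction}, we fix a Borel function $f\colon X\to Y$ which is \emph{not} decomposable.

Let $d$ be a compatible metric on $X$. By (F2) there is a complete separable metric $\rho$ on $X$ which induces a finer topology and makes $f$ continuous. Replacing $\rho$ by $\rho+d$, we may assume $\rho\ge d$. Topological notions in $X$ refer to $d$ unless $\rho$ is mentioned.

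Call $A\subseteq X$ \emph{small} if $f\restriction A$ is decomposable, and \emph{large} otherwise. The small sets form a $\sigma$-ideal which contains the fibres of $f$ but not $X$. Put
\[
A^*=\{x\in X\mid A\cap N\text{ is large for every open }N\ni x\}.
\]
This is a closed subset of $\cl(A)$, and $A\setminus A^*$ is small because $X$ is countably based. Moreover,
\begin{equation}\label{eqstar}
(A\cup B)^*=A^*\cup B^*,\qquad A\subseteq B^*\ \Longrightarrow\ A^*\subseteq B^*.
\end{equation}

\begin{lemma}\label{lemsplit}
For every large $L\subseteq X$ there is an open $U\subseteq Y$ such that
$L\cap f^{-1}(U)\cap(L\setminus f^{-1}(U))^*$ is large.
\end{lemma}

\begin{proof}
For $U$ in a countable base of $Y$, put $E_U=L\setminus f^{-1}(U)$. Remove from $L$ all the sets $E_U\setminus E_U^*$ and all the sets $L\cap f^{-1}(U)\cap E_U^*$. A remaining point $x$ satisfies $f(x)\in U\iff x\notin E_U^*$, so $f$ is continuous on the remainder. Hence one of the removed sets is large, and it must be of the second kind.
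\end{proof}

Enumerate $\omega^*$ as $u_1,u_2,\dots$ in order of nondecreasing weight $w(s)=|s|+\sum_{i<|s|}s(i)$. Every weight occurs, so $w(u_j)<j$. It follows that $sj$ is listed after $s$, after each $si$ with $i<j$, and, when $j\ge1$, after $s0u_j$.

\begin{lemma}\label{lemtree}
There are nonempty $\rho$-open sets $A_s\subseteq X$ and closed sets $B_{sj}\subseteq Y$, for $s\in\omega^*$ and $j\in\omega$, such that:
\begin{enumerate}[(a)]
\item the $\rho$-closure of $A_{sj}$ is contained in $A_s$ and has $\rho$-diameter at most $2^{-|sj|}$;
\item $f(A_{sj})\subseteq\Int(B_{sj})$, and $B_{si}\cap B_{sj}=\emptyset$ for $i\ne j$;
\item if $j\ge1$ and $t=s0u_j$, then $d(x,A_t)<2^{-|t|}$ for all $x\in A_{sj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $A_\emptyset=X$ and follow the enumeration. At a given stage, let $T$ be the finite tree of sequences already treated. If $t$ contains a $0$, let $p(t)$ be the part of $t$ preceding its last $0$. For $t\in T$ define, by recursion on $|t|$,
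\[
R_t=A_t\setminus\bigcup_{ti\in T}f^{-1}(B_{ti}),\qquad L_t=R_t\cap(L_{p(t)})^*,
\]
where $(L_{p(t)})^*$ is read as $X$ if $t$ contains no $0$. These sets are recomputed at each stage, and the only inductive requirement is that \emph{every $L_t$ is large}. It holds at the start. Iterating $p$ and using \eqref{eqstar}, we see that
\begin{equation}\label{eqchain}
s0\sqsubseteq t\in T\ \Longrightarrow\ L_t\subseteq(L_s)^*.
\end{equation}

Let $sj$ be the next sequence. We first choose open sets $N\subseteq X$ and $U\subseteq Y$, and a large set $C\subseteq L_s\cap N\cap f^{-1}(U)$.
\begin{itemize}
\item If $j=0$, let $N=X$, take $U$ from Lemma~\ref{lemsplit} applied to $L_s$, and let $C=L_s\cap f^{-1}(U)\cap(L_s\setminus f^{-1}(U))^*$.
\item If $j\ge1$, then $t=s0u_j$ belongs to $T$. Let $N=\{x\mid d(x,A_t)<2^{-|t|}\}$, $U=Y\setminus\bigcup_{i<j}B_{si}$ and $C=L_s\cap N$. The open set $N$ contains $L_t\neq\emptyset$, so it meets $(L_s)^*$ by \eqref{eqchain}. Thus $C$ is large.
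\end{itemize}
The points of $C$ having a $\rho$-neighbourhood with small trace on $C$ form a small set. The other points of $C$ form a large set, on which $f$ must take infinitely many values. Among them pick $x_0,\dots,x_{|T|}$ with distinct images, and choose pairwise disjoint closed neighbourhoods $B^l\subseteq U$ of the points $f(x_l)$.

For $t\in T$, let $L_t^l$ be the new value that $L_t$ takes if we set $B_{sj}=B^l$, that is, if $R_s$ is replaced by $R_s\setminus f^{-1}(B^l)$. We claim that
\begin{equation}\label{equnion}
L_t=L_t^l\cup L_t^{l'}\qquad\text{whenever }l\ne l'.
\end{equation}
Indeed, $L_t$ does not change unless $s\sqsubseteq t$. In particular $L_s^l=L_s\setminus f^{-1}(B^l)$, so the case $t=s$ follows from $B^l\cap B^{l'}=\emptyset$. For $t\ne s$ the set $R_t$ does not change, and \eqref{equnion} passes from $p(t)$ to $t$ by \eqref{eqstar} (it is trivial if $t$ contains no $0$).

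By \eqref{equnion}, for each $t\in T$ at most one of the sets $L_t^l$ is small. As there are $|T|+1$ indices, some $l$ leaves $L_t^l$ large for all $t\in T$. Put $B_{sj}=B^l$. Let $A_{sj}$ be an open $\rho$-ball around $x_l$ which satisfies (a) and is contained in $N\cap f^{-1}(\Int(B^l))$. Then (b) and (c) hold too.

It remains to check that $L_{sj}$ is large. Since $A_{sj}\cap C$ is large by the choice of $x_l$, it suffices to show $C\subseteq(L^l_{p(sj)})^*$. If $j=0$, then $p(sj)=s$ and $C\subseteq(L_s\setminus f^{-1}(U))^*\subseteq(L_s^l)^*$. If $j\ge1$, then $(L^l_{p(sj)})^*=(L_{p(s)})^*\supseteq L_s\supseteq C$.
\end{proof}

Condition (c) allows us to revoke a $0$ at any later time: from the node $s0u_j$ we can jump to $sj$ while moving very little in $X$.

\begin{proposition}\label{propreduction}
There are open sets $V_i\subseteq Y$, $i\in\omega$, with the following property. For every sequence of closed sets $F_i\subseteq\C$ there is a continuous $\varphi\colon\C\to X$ such that $F_i=(f\circ\varphi)^{-1}(V_i)$ for all $i$.
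\end{proposition}

\begin{proof}
Take the sets of Lemma~\ref{lemtree} and fix points $a_t\in A_t$. For $\xi\in\N$, condition (a) and the completeness of $\rho$ give a unique point $\pi(\xi)\in\bigcap_kA_{\xi\restriction k}$. Put
\[
V_i=\bigcup_{|s|=i}\ \bigcap_{\emptyset\ne r\sqsubseteq s0}\Int(B_r).
\]
By (b), the point $f(\pi(\xi))$ lies in the intersection indexed by $s$ exactly when $s0\sqsubseteq\xi$. Hence
\begin{equation}\label{eqdecode}
f(\pi(\xi))\in V_i\iff\xi(i)=0.
\end{equation}

Given the $F_i$, let $F_i^k$ be the set of $z\in\C$ such that $z\restriction k$ extends to an element of $F_i$. These sets decrease with $k$ and have intersection $F_i$. For $z\in\C$ we define sequences $t_k=t_k(z)$ of length $k$, depending only on $z\restriction k$, such that
\begin{equation}\label{eqguess}
t_k(i)=0\iff z\in F_i^k\qquad(i<k).
\end{equation}
Let $t_0=\emptyset$, and suppose that $t_k$ is given. If $z\in F_i^k\setminus F_i^{k+1}$ for some $i<k$, take the least such $i$, write $t_k=s0u_j$ with $|s|=i$ and $j\geq1$, and put $r=sj$. Otherwise put $r=t_k$. In both cases the entries of $r$ are as required by \eqref{eqguess} for $k+1$. Append $0$'s and $1$'s to $r$, as \eqref{eqguess} dictates, to obtain $t_{k+1}$.

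Since $a_{t_{k+1}}\in A_r$, conditions (a) and (c) give
\begin{equation}\label{eqcauchy}
d(a_{t_k},a_{t_{k+1}})\le2^{1-k}\qquad(k\ge1).
\end{equation}
Each $i$ causes at most one jump, and that jump leaves the entries before position $i$ untouched. So each entry of $t_k(z)$ eventually stabilizes, and the limit is some $\xi_z\in\N$. By \eqref{eqguess}, $\xi_z(i)=0$ if and only if $z\in F_i$.

Put $\varphi(z)=\pi(\xi_z)$. Then $F_i=(f\circ\varphi)^{-1}(V_i)$ by \eqref{eqdecode}. By (a), the locally constant maps $z\mapsto a_{t_k(z)}$ converge pointwise to $\varphi$. By \eqref{eqcauchy} they converge uniformly with respect to $d$, so $\varphi$ is continuous.
\end{proof}

The next theorem is known (see \cite{MR13,PS,GKN}). It is the point at which \cite{MSS} invokes the Solecki dichotomy.

\begin{theorem}\label{thmdec}
Let $X$ be a Borel subspace of a Polish space, let $Y$ be separable and metrizable, and let $1\le n<\omega$. Every $\D_n$-function $f\colon X\to Y$ is decomposable.
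\end{theorem}

\begin{proof}
Suppose not, and let $E\in\bS_{n+1}(\C)$. Unfolding the definition of $\bS_{n+1}$ expresses $E$ in terms of countably many closed sets $F_i$, using $n$ layers of countable unions separated by complements. Let $S\subseteq Y$ be given by the same expression with the open sets $V_i$ in place of the $F_i$. The innermost unions are now open, so $S\in\bS_n(Y)$. With $\varphi$ as in Proposition~\ref{propreduction}, we get $E=\varphi^{-1}(f^{-1}(S))\in\bS_n(\C)$. This contradicts (F4).
\end{proof}

\begin{remark}\label{remcompare}
The closest earlier argument that we know is Sabok's \cite{Sa}. Lemma~\ref{lemsplit} is a form of his Lemma~2. He also works with the ideal of small sets, adds one node at a time, keeps a shrinking reservoir at each node, and uses the additivity of closure modulo the ideal.

His construction, however, must converge to a continuous map on $(\omega+1)^\omega$. To this end it uses coherent projections between the Cantor--Bendixson levels of each $(\omega+1)^n$, bounds on Hausdorff distances, and finite families of ``anchors'' to protect these bounds. It also passes to compact large sets by Borel determinacy. None of this appears above. The one-sided condition (c) is met once and never needs protection, and continuity comes from \eqref{eqcauchy}. The price is that we do not embed $P$, which the main theorem does not require. (This comparison of methods concerns \cite{Sa}; for \cite{PS,De,MM} we rely on the stated results only.)

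The correction procedure in Proposition~\ref{propreduction} is a finite injury argument of the simplest kind. Priority arguments were applied to decomposition problems earlier, see \cite{DKSZ,MM}.
\end{remark}

\section{Isomorphisms between quasi-Polish spaces and the Baire space}\label{seciso}

We need two facts about dimension. The first uses the classical device of removing the boundaries of a base, as do \cite{HW} and \cite{MSS}.

\begin{lemma}\label{lempieces}
A quasi-Polish space $X$ with $\dim(X)\ne\infty$ has a countable partition into $\bP_2$ sets, each of which is a singleton or is homeomorphic to $\N$.
\end{lemma}

\begin{proof}
We use induction on $\dim(X)$, the empty space being trivial. Take a countable base $\{O_n\mid n\in\omega\}$ with $\dim(\partial O_n)<\dim(X)$. The sets $\partial O_n\setminus\bigcup_{i<n}\partial O_i$ are $\bP_2$ and have smaller dimension, so by (F1) the inductive hypothesis applies to them.

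What is left is the $\bP_2$ set $Z=X\setminus\bigcup_n\partial O_n$. It is $T_0$ and has a countable clopen base. Hence it is metrizable, and Polish by (F1). Let $K$ be its perfect kernel, let $D$ be a countable dense subset of $K$, and put $G=K\setminus D$. Then $G$ is $G_\delta$ in $Z$ and dense in $K$. A compact subset of $G$ with nonempty interior in $G$ would contain a nonempty open subset of $K$, and thus a point of $D$. So $G$ is empty or homeomorphic to $\N$, by (F3). Finally, split the countable set $Z\setminus G$ into singletons, which are closed in $Z$.
\end{proof}

The second fact is due to W.~Hurewicz (see \cite[pp.~50--51]{HW}). We include the standard proof.

\begin{lemma}\label{lemhur}
A Polish space of dimension $\infty$ is not a countable union of zero-dimensional subspaces.
\end{lemma}

\begin{proof}
Let $(M,d)$ be a separable metric space with $\dim(M)=\infty$, and let $Z\subseteq M$ have dimension $\le0$. We claim that $M$ has closed subsets of dimension $\infty$ and arbitrarily small diameter which miss $Z$.

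The open sets with boundary of dimension $\ne\infty$ do not form a base. So there is $x\in M$ such that, for all small $r>0$, every open $V$ with $x\in V\subseteq B(x,4r)$ has $\dim(\partial V)=\infty$. In the countably based zero-dimensional space $Z$, disjoint closed sets are separated by a clopen set. Choose $H$ clopen in $Z$ with $Z\cap B(x,2r)\subseteq H\subseteq B(x,3r)$. Put $H_0=H\cup\{x\}$ and $H_1=(Z\setminus H)\cup(M\setminus B(x,4r))$. Neither set meets the closure of the other. Therefore $V=\{y\mid d(y,H_0)<d(y,H_1)\}$ contains $H_0$, and $\cl(V)$ misses $H_1$. The set $\partial V$ proves the claim.

Now let $M$ be complete and let $Z_0,Z_1,\dots$ be zero-dimensional subspaces. Iterating the claim gives a decreasing sequence of nonempty closed sets with diameters tending to $0$, the $k$-th of which misses $Z_k$. Their common point lies in no $Z_k$.
\end{proof}

We can now prove \cite[Theorem 4.21]{MSS}. For Polish spaces, part (1) goes back to J.~E.~Jayne and C.~A.~Rogers \cite{JR79}.

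\begin{theorem}\label{main}
The following hold for every uncountable quasi-Polish space $X$, every $1\le\alpha<\omega_1$ and every $1\le n<\omega$.
\begin{enumerate}[(1)]
\item If $\dim(X)\ne\infty$, then some bijection $h\colon\N\to X$ satisfies $h\in\DW_2$ and $h^{-1}\in\DW_3$. Thus $\N\simeq^{\mathsf W}_3X$.
\item If $X$ is Polish and $\dim(X)=\infty$, then $\N\not\simeq^{\mathsf W}_\alpha X$ and $\N\not\simeq_nX$.
\item The conclusion of (2) also holds if every compact Polish space embeds into $X$, and in particular if $X=P\omega$.
\item $\mathsf{UC}_\infty\simeq^{\mathsf W}_2\N$. Consequently $\mathsf{UC}_\infty\not\simeq^{\mathsf W}_\alpha X$ and $\mathsf{UC}_\infty\not\simeq_nX$ for $X$ as in (2) or (3).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{lempieces} divides $X$ into $\kappa$ copies of $\N$ and $\lambda$ singletons, where $1\le\kappa\le\omega$ and $0\le\lambda\le\omega$. Remove from $\N$ the closed set $\{i0^\omega\mid i<\lambda\}$. The remainder is a nonempty disjoint union of basic clopen sets, so it is homeomorphic to $\N$ and hence to $\kappa\times\N$. Thus $\N$ is divided into $\kappa$ open copies of $\N$ and $\lambda$ singletons. Let $h$ map these pieces homeomorphically onto the pieces of $X$. The former are $\bD_2$ and the latter are $\bD_3$, as required.

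(2) and (3) In both cases $X$ has a Polish subspace $Z$ of dimension $\infty$: either $X$ itself or, by (F5), a copy of $[0,1]^\omega$. By (F1), the space $P\omega$ contains such a copy, and $Z$ is always $\bP_2$ in $X$.

Suppose that $h\colon\N\to X$ is a $\DW_\alpha$-isomorphism or a $\D_n$-isomorphism. It restricts to an isomorphism $g$ of the same kind from the Borel set $h^{-1}(Z)$ onto $Z$. Both $g$ and $g^{-1}$ are decomposable, by definition in the first case and by Theorem~\ref{thmdec} in the second. Let $\langle M_i\mid i\in\omega\rangle$ and $\langle Z_j\mid j\in\omega\rangle$ be the corresponding partitions. The sets $g(M_i)\cap Z_j$ cover $Z$, and $g^{-1}$ maps each of them homeomorphically onto a subspace of $\N$. This contradicts Lemma~\ref{lemhur}.

(4) Each $\{k\}\times\N$ is a difference of open sets in $\mathsf{UC}_\infty$. So the identity is a $\DW_2$-isomorphism between $\mathsf{UC}_\infty$ and $\omega\times\N$ with $\omega$ discrete, and the latter space is homeomorphic to $\N$. The rest follows from (2) and (3) by composing isomorphisms, since we may assume $\alpha,n\ge2$.
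\end{proof}

\begin{corollary}\label{coromega}
Every uncountable quasi-Polish space $X$ is $\mathcal B_\omega$-isomorphic to $\N$. In particular $X\simeq_\omega\N$.
\end{corollary}

\begin{proof}
By (F1) we may assume that $X$ is a $\bP_2$ subspace of $P\omega$. Let $X'$ be the same set with the topology inherited from $\C$. It is $G_\delta$ in $\C$, hence zero-dimensional and Polish. The identity $X'\to X$ is continuous and has a $\bS_2$-measurable inverse. Compose it with the map $\N\to X'$ from Theorem~\ref{main}(1).
\end{proof}

\section{Consequences for the degree structures}\label{secdeg}

Here we quote two further results, which \cite{MSS} uses for the same purposes.
\begin{enumerate}
\item[(F6)] \cite{Wa,An,MR09} For each $\beta$, the $\D_\beta$-degrees of Borel subsets of $\N$ are semi-well-ordered, and their order is isomorphic to that of the Borel Wadge degrees. Under $\mathsf{AD}$ the same holds for arbitrary subsets.
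\item[(F7)] \cite{JR82} The domain of a $\D_2$-function between Polish spaces is a countable union of closed sets on which the function is continuous. By Baire's theorem, such a function is therefore continuous on some nonempty open set.
\end{enumerate}

\subsection{Upper bounds}

\begin{theorem}\label{thmupper}
Let $X$ be quasi-Polish. Then $\alpha_X\le\omega$, and $\alpha_X\le3$ if $\dim(X)\ne\infty$. Moreover, for uncountable $X$ the $\F$-hierarchies on $X$ and $\N$ are isomorphic whenever $\F\supseteq\mathcal B_\omega$, and also whenever $\F\supseteq\DW_3$ and $\dim(X)\ne\infty$.
\end{theorem}

\begin{proof}
If $X$ is uncountable, Corollary~\ref{coromega} or Theorem~\ref{main}(1) gives an $\F$-isomorphism $h\colon\N\to X$ which is also a Borel isomorphism. Conjugating reductions by $h$ shows that $A\mapsto h(A)$ is an isomorphism of the hierarchies. Now apply (F6).

If $X$ is countable, all its self-maps are in $\DW_3$, because singletons are $\bP_2$ by (F1). So for $\beta\ge3$ the sets other than $\emptyset$ and $X$ are all $\D_\beta$-equivalent and lie above these two.
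\end{proof}

\subsection{Lower bounds}

It is enough to work in $[0,1]$ and $\C\times[0,1]$, thanks to the following retraction argument (compare \cite[Section 5]{MSS}).

\begin{lemma}\label{lemtransfer}
Let $K$ be a closed subspace of $X$ and let $A,B\subsetneq K$. Then $A\le_{\D_2}B$ holds in $K$ if and only if it holds in $X$.
\end{lemma}

\begin{proof}
Fix $c\in K\setminus B$. A reduction in $K$ extends to $X$ with the constant value $c$ outside $K$. Conversely, let $r\colon X\to K$ be the $\DW_2$-function which is the identity on $K$ and equals $c$ elsewhere. If $g$ is a reduction in $X$, then $r\circ(g\restriction K)$ is one in $K$.
\end{proof}

The next proof uses the sets of everywhere constant Borel rank from \cite{MSS}. A semicontinuous section replaces their appeal to a theorem of Saint Raymond.

\begin{proposition}\label{propline}
The $\D_2$-degrees of Borel subsets of $[0,1]$ contain an uncountable antichain.
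\end{proposition}

\begin{proof}
For a Borel set $E$, let $\rk(E)$ be the least $\alpha$ with $E\in\bS_\alpha$. Cantor sets are closed and nowhere dense in $[0,1]$. So we can recursively choose embeddings $e_n\colon\C\to[0,1]$ with disjoint ranges such that every nondegenerate interval contains one of the ranges. For a Borel set $E\subseteq\C$ of infinite rank, put $\widehat E=\bigcup_ne_n(E)$. Then $\rk(\widehat E\cap I)=\rk(E)$ for every nondegenerate closed interval $I\subseteq[0,1]$.

Let $E,F$ be two such sets, and suppose $\widehat E=g^{-1}(\widehat F)$ with $g\in\D_2$. Clearly $\rk(E)\le\rk(F)$. By (F7), $g$ is continuous on a nondegenerate closed interval $I$. It is not constant there, since $\emptyset\ne\widehat E\cap I\ne I$. Thus $J=g(I)$ is a nondegenerate closed interval. For $y\in J$ let $\sigma(y)=\min\{x\in I\mid g(x)=y\}$. The sets $\{y\mid\sigma(y)\le c\}=g(I\cap[0,c])$ are closed, so $\sigma$ is $\bS_2$-measurable and belongs to $\D_\omega$. As $\widehat F\cap J=\sigma^{-1}(\widehat E)$, we get $\rk(F)\le\rk(E)$.

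Hence sets of distinct infinite ranks give incomparable degrees, and by (F4) there are uncountably many such ranks.\footnote{To select the sets without the Axiom of Choice, one can use, as in \cite{MSS}, the sets of codes of well-orders of type at most $\xi$ for $\xi<\omega_1$. They are Borel, and their ranks are unbounded in $\omega_1$ \cite{St}.}
\end{proof}

For the plane we need a sequence of pairwise incomparable patterns on the line. Coding by chains of intervals is in the spirit of \cite{He,IST}, and the height argument below is the usual one for homomorphisms of oriented paths \cite{HN}.

\begin{lemma}\label{lempatterns}
There are sets $Q_k\subseteq[0,1]$, $k\in\omega$, each a finite union of intervals, with the following property. If $J\subseteq[0,1]$ is an interval of length at least $2^{-k}$, then $J$ meets $Q_k$, and for $l\ne k$ no continuous $g\colon J\to[0,1]$ satisfies $g^{-1}(Q_l)=Q_k\cap J$.
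\end{lemma}

\begin{proof}
Let $m_k=3k+4$. Let $H_k\colon\ZZ\to\ZZ$ be the even function of period $2m_k$ with $H_k(0)=0$ whose increments from $0$ to $m_k$ are $\pm1$, with signs
\[
{+}{+}{+}\,({-}{+}{+})^k\,{+}.
\]
A \emph{ramp} is a set of four consecutive integers on which $H_k$ is strictly monotone. The least value of $H_k$ on a ramp is $0$ or $k+1$, and both cases occur within $[0,m_k]$.

Partition $\RR$ into intervals $I^k_m$, $m\in\ZZ$, with endpoints $m\pm\frac12$, giving each shared endpoint to the interval whose centre has the larger value of $H_k$. Let $P_k$ be the union of the $I^k_m$ with $m$ even. The $I^k_m$ are then the components of $P_k$ and of its complement. Put $Q_k=\{v\in[0,1]\mid2^{k+2}m_kv\in P_k\}$. It meets every subinterval of length $2^{-k}$.

Suppose that $g$ is a continuous map with $g^{-1}(Q_l)=Q_k\cap J$. After rescaling and translating by a multiple of the period, we obtain a continuous map on $[-\frac12,m_k+\frac12]$ which reduces $P_k$ to $P_l$ there. By connectedness it sends each $I^k_m$, $0\le m\le m_k$, into some $I^l_{\gamma(m)}$, where $\gamma(m)$ has the parity of $m$.

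Let $|m-m'|=1$ and $H_k(m')=H_k(m)+1$. The shared endpoint lies in $I^k_{m'}\cap\cl(I^k_m)$, so its image lies in $I^l_{\gamma(m')}\cap\cl(I^l_{\gamma(m)})$. This forces $|\gamma(m)-\gamma(m')|=1$ and $H_l(\gamma(m'))=H_l(\gamma(m))+1$. Hence $H_l\circ\gamma=H_k+c$ for a constant $c$, and $\gamma$ sends ramps to ramps. Therefore both $c$ and $c+k+1$ belong to $\{0,l+1\}$, which gives $k=l$.
\end{proof}

As in \cite{MSS}, we place the patterns on vertical lines. Indexing the lines by $\C$ lets us write down the reductions explicitly. Below, $x\subseteq^*y$ means that $x\setminus y$ is finite.

\begin{theorem}\label{thmplane}
$(\mathscr P(\omega),\subseteq^*)$ embeds into $(\bS_2(\C\times[0,1]),\le_{\D_2})$.
\end{theorem}

\begin{proof}
Replacing $x$ by $\{2k\mid k\in x\}\cup\{2k+1\mid k\in\omega\}$, we need only consider infinite subsets of $\omega$. Let $S_k$ be the finite set of those $z\in\C$ whose last $1$ is at position $k$, and put
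\[
G_x=\bigcup_{k\in x}S_k\times Q_k.
\]

Suppose that $x\subseteq^*y$. Define a continuous $r\colon\C\to\C$ by letting $r(z)(j)=1$ exactly when $z(j)=1$, or $z\restriction j$ has a last $1$ whose position is not in $x\cap y$. If $z\in S_k$ with $k\in x\cap y$, then $r(z)\in S_k$. For any other $z$, the sequence $r(z)$ equals $0^\omega$ or has infinitely many $1$'s. So $(z,v)\mapsto(r(z),v)$ reduces $G_{x\cap y}$ to $G_y$. The set $G_x\setminus G_{x\cap y}$ is a finite union of segments, hence $\bD_2$. Redefining the map on it to be a constant in $G_y$ yields a $\DW_2$-reduction of $G_x$ to $G_y$.

Conversely, let $g\in\D_2$ reduce $G_x$ to $G_y$. By (F7), $g$ is continuous on some $O\times J$, where $O\ne\emptyset$ is open and $J$ is a nondegenerate interval. For all sufficiently large $k\in x$, the length of $J$ is at least $2^{-k}$ and there is $z\in O\cap S_k$. By connectedness, $g$ maps $\{z\}\times J$ into a single segment $\{z'\}\times[0,1]$. Since $J$ meets $Q_k$, we have $z'\in S_l$ for some $l\in y$. The second coordinate of $g(z,\cdot)$ then reduces $Q_k\cap J$ to $Q_l$, so $k=l\in y$ by Lemma~\ref{lempatterns}. Thus $x\subseteq^*y$.
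\end{proof}

\begin{corollary}
Let $X$ be a Hausdorff quasi-Polish space.
\begin{enumerate}[(1)]
\item If $[0,1]$ embeds into $X$, the Borel $\D_2$-degrees of $X$ contain an uncountable antichain. If also $\dim(X)\ne\infty$, then $\alpha_X=3$. This applies to $\RR^n$ and $[0,1]^n$ for $1\le n<\omega$.
\item If $\C\times[0,1]$ embeds into $X$, for instance if $\RR^2$ does, then $(\mathscr P(\omega),\subseteq^*)$ embeds into $(\bS_2(X),\le_{\D_2})$. In particular, there are also infinite descending chains.
\end{enumerate}
\end{corollary}

\begin{proof}
Compact subspaces of $X$ are closed, so Lemma~\ref{lemtransfer} carries Proposition~\ref{propline} and Theorem~\ref{thmplane} over to $X$. Antichains in a semi-well-order have at most two elements, so $\alpha_X\ge3$ in case (1). Theorem~\ref{thmupper} gives the reverse inequality when $\dim(X)\neq\infty$.
\end{proof}

\begin{thebibliography}{DKSZ}

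\bibitem[An]{An} A.~Andretta, \emph{More on Wadge determinacy}, Ann. Pure Appl. Logic 144 (2006), 2--32.

\bibitem[dB]{dB} M.~de Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic 164 (2013), 356--381.

\bibitem[De]{De} G.~Debs, \emph{Effective decomposition of $\sigma$-continuous Borel functions}, Fund. Math. 224 (2014), 187--202.

\bibitem[DKSZ]{DKSZ} L.~Ding, T.~Kihara, B.~Semmes and J.~Zhao, \emph{Decomposing functions of Baire class $2$ on Polish spaces}, arXiv:1805.11796.

\bibitem[GKN]{GKN} V.~Gregoriades, T.~Kihara and K.~M.~Ng, \emph{Turing degrees in Polish spaces and decomposability of Borel functions}, arXiv:1410.1052.

\bibitem[HN]{HN} P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{Graphs and Homomorphisms}, Oxford University Press, 2004.

\bibitem[He]{He} P.~Hertling, \emph{Unstetigkeitsgrade von Funktionen in der effektiven Analysis}, Ph.D. thesis, FernUniversit\"at Hagen, 1996.

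\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1948.

\bibitem[IST]{IST} D.~Ikegami, P.~Schlicht and H.~Tanaka, \emph{Borel subsets of the real line and continuous reducibility}, Fund. Math. 244 (2019).

\bibitem[JR1]{JR79} J.~E.~Jayne and C.~A.~Rogers, \emph{Borel isomorphisms at the first level, I and II}, Mathematika 26 (1979).

\bibitem[JR2]{JR82} J.~E.~Jayne and C.~A.~Rogers, \emph{First level Borel functions and isomorphisms}, J. Math. Pures Appl. 61 (1982), 177--205.

\bibitem[Ke]{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Ki]{Ki} T.~Kihara, \emph{Decomposing Borel functions using the Shore--Slaman join theorem}, arXiv:1304.0698.

\bibitem[Lu]{Lu} P.~Lutz, \emph{The Solecki dichotomy and the Posner--Robinson theorem are almost equivalent}, arXiv:2301.07259.

\bibitem[MM]{MM} A.~Marks (joint work with A.~Montalb\'an), \emph{A dichotomy for $\sigma$-Baire class $\alpha$ functions}, seminar slides, Caltech, 8 December 2021.

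\bibitem[MR1]{MR09} L.~Motto Ros, \emph{Borel-amenable reducibilities for sets of reals}, J. Symbolic Logic 74 (2009), 27--49.

\bibitem[MR2]{MR13} L.~Motto Ros, \emph{On the structure of finite level and $\omega$-decomposable Borel functions}, arXiv:1206.0795.

\bibitem[MSS]{MSS} L.~Motto Ros, P.~Schlicht and V.~Selivanov, \emph{Wadge-like reducibilities on arbitrary quasi-Polish spaces}, arXiv:1204.5338.

\bibitem[PS]{PS} J.~Pawlikowski and M.~Sabok, \emph{Decomposing Borel functions and structure at finite levels of the Baire hierarchy}, Ann. Pure Appl. Logic 163 (2012), 1748--1764.

\bibitem[Sa]{Sa} M.~Sabok, \emph{A dichotomy for Borel functions}, arXiv:0810.1391.

\bibitem[So]{So} S.~Solecki, \emph{Decomposing Borel sets and functions and the structure of Baire class 1 functions}, J. Amer. Math. Soc. 11 (1998), 521--550.

\bibitem[St]{St} J.~Stern, \emph{\'Evaluation du rang de Borel de certains ensembles}, C. R. Acad. Sci. Paris S\'er. A--B 286 (1978).

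\bibitem[Wa]{Wa} W.~W.~Wadge, \emph{Reducibility and Determinateness on the Baire Space}, Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
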